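\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem-plain}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
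\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{Tensors of small slope and quotients of tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional complex projective variety with klt singularities and ample canonical divisor.
We show that $X$ is a quotient of a bounded symmetric domain of tube type as soon as $\Sym^N(\Omega^1_X)(-kK_X)$ has a nonzero section with $k/N > 1/n - c/K_X^n$, where $c>0$ depends only on $n$ and the Cartier index.
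The order of magnitude $1/K_X^n$ is optimal.
This strengthens theorems of Catanese--Di Scala and Graf--Patel, which require $k/N = 1/n$, and it characterizes polydisc quotients by two inequalities.
The underlying gap theorem holds for all log canonical pairs with ample log canonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface with ample canonical bundle is covered by the disc.
In dimension $n \ge 2$, very few canonically polarized manifolds are covered by a bounded symmetric domain, and one would like to recognize them by algebraic data.
Yau~\cite{Yau78} did this for the ball, in terms of Chern numbers.
Simpson~\cite{Sim88} treated arbitrary domains, in terms of Chern numbers and a reduction of the structure group.

Catanese and Di Scala~\cite{CD13} found a criterion of another kind.
It concerns nonzero sections
\[ \sigma \in \mathrm H^0 \big( X, \Sym^N(\Omega^1_X)(-kK_X) \big), \]
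which we call \emph{tensors of type $(N,k)$}.
The slope of this bundle with respect to $K_X$, divided by $N$, is
\[ \mu(\sigma) \coloneqq \Big( \frac1n - \frac kN \Big) \, K_X^n . \]
We call it the \emph{slope} of $\sigma$.
It is never negative, because $\Omega^1_X$ is semistable.
By~\cite{CD13}, a tensor of slope zero exists if and only if $X$ is covered by a domain of tube type, and the polydisc is singled out by a semispecial tensor with reduced hypersurface.

Graf and Patel extended the polydisc theorem to klt varieties in~\cite[Thm.~A]{GP25a}, and the tube domain theorem in~\cite{GP25b}.
Orbifold versions are due to Catanese~\cite{Cat25} and, for curvature type tensors, to Catanese and Franciosi~\cite{CF26}.
In all these works the slope is exactly zero.
This is what makes the tensor parallel for the K\"ahler--Einstein metric, and it is the starting point of the proofs.

\subsection*{Main result}

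We show that the slope need only be small.
There is no restriction on the degree $N$, and the bound does not depend on the volume.
We state the result for pairs $(X,\Delta)$, where $K_X+\Delta$ takes the place of $K_X$ and tensors are understood in the orbifold sense (Definition~\ref{def tensor}).
For $\Delta=0$, they are the sections of the reflexive hull of the sheaf above.

\begin{bigthm}[Slope gap] \label{main}
For all $n \ge 2$ and $r \ge 1$ there is a constant $c(n,r)>0$ with the following property.
Let $(X,\Delta)$ be an $n$-dimensional projective log canonical pair such that $r(K_X+\Delta)$ is an ample Cartier divisor.
Then the following are equivalent:
\begin{enumerate}
\item\label{A1} There is a tensor $\sigma$ on $(X,\Delta)$ with $\mu(\sigma) < c(n,r)$.
\item\label{A2} There is a tensor of slope zero on $(X,\Delta)$.
\item\label{A3} The K\"ahler--Einstein metric on $X_\reg \setminus \Supp\Delta$ is locally isometric to a bounded symmetric domain $\cD$ of tube type.
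\end{enumerate}
If $(X,\Delta)$ is klt and the coefficients of $\Delta$ are of the form $1-1/q$ with $q \in \Z_{>0}$, they are also equivalent to:
\begin{enumerate}[resume]
\item\label{A4} We have $X \cong \cD/\Gamma$, where $\cD$ is of tube type, $\Gamma \subset \Aut(\cD)$ is discrete and cocompact, and $\Delta$ is the orbifold branch divisor of $\cD \to X$.
\end{enumerate}
\end{bigthm}

For $\Delta=0$, the last condition says that $\Gamma$ acts freely in codimension one, and the equivalence of \eqref{A2} and \eqref{A4} is the theorem of~\cite{GP25b}.
The point of Theorem~\ref{main} is that \eqref{A1} suffices.
To our knowledge, this is new even for smooth $X$.
For the polydisc, reducedness can be weakened to an inequality as well.

\begin{bigthm}[Characterization of polydisc quotients] \label{polydisc}
In Theorem~\ref{main}, assume that $(X,\Delta)$ is klt with coefficients of the form $1-1/q$.
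The following are equivalent:
\begin{enumerate}
\item $(X,\Delta)$ is a quotient of the polydisc in the sense of Theorem~\ref{main}\eqref{A4}.
\item There are a tensor $\sigma$ of some type $(N,k)$ with $\mu(\sigma)<c(n,r)$ and a point $p \in X_\reg \setminus \Supp\Delta$ with $\sigma_p \ne 0$, such that all components of the hypersurface $\{\sigma_p=0\} \subset \bP(T_pX)$ have multiplicity less than $3k/2$.
\end{enumerate}
\end{bigthm}

The square of a semispecial tensor with reduced hypersurface has type $(2n,2)$, slope zero and multiplicities $2$.
So Theorem~\ref{polydisc} contains~\cite[Thm.~A]{GP25a}.

\begin{rem-plain}
Both theorems are sharp, up to the value of the constant (Section~\ref{sec examples}).
In every dimension $n \ge 2$ there are canonically polarized manifolds of arbitrarily large volume that are not locally symmetric and carry tensors of bounded slope.
Thus the gap $c/K_X^n$ between $k/N$ and $1/n$ has the correct order.
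The dependence on $r$ in Theorem~\ref{main} cannot be removed, and multiplicity $3k/2$ cannot be allowed in Theorem~\ref{polydisc}.

We do not compute $c(n,r)$, and we do not know whether it can be taken independent of $r$ for varieties with canonical singularities.
For pairs that are not klt or have other coefficients, we make no global statement like \eqref{A4}.
\end{rem-plain}

\subsection*{Beyond the Bochner principle}

A tensor of positive slope need not be parallel.
Its degree may also be so large that integrality of intersection numbers says nothing.
We therefore replace it by an object of bounded degree.
For fixed $m$, the multiplier ideals of the hypersurfaces $\{\sigma_x=0\}$ define a subsheaf $E \subset \Sym^m\Omega^1_X$.
Its slope differs from that of $\Sym^m\Omega^1_X$ by at most $m\mu(\sigma)$.
Now integrality does apply: the slopes are equal, so $E$ is parallel.
By Nadel vanishing, the normalization of $E$ becomes generically globally generated after a twist that is independent of $m$.
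A Morse inequality on a flag bundle then bounds the curvature of this normalization at some point, again independently of $m$.
For large $m$, only the holonomy of a tube domain is compatible with this bound.

Multiplier ideals and direct images were used in a similar spirit by H\"oring and Peternell~\cite{HP19} and by Campana, Cao and P\u aun~\cite{CCP19}.
They prove that a pseudoeffective sheaf with trivial first Chern class and stable symmetric powers is flat on a big open set.
The rank two case goes back to Nakayama~\cite[Ch.~IV]{Nak04}.
These results are qualitative, and their stability assumption excludes the holonomy groups that we have to detect.

\subsection*{Applications}

For a projective manifold $X$, let $\xi$ be the tautological class of $p \colon \bP(\Omega^1_X) \to X$.
The \emph{pseudoeffective threshold} $\tau(X)$ is the supremum of all $t$ for which $\xi - t\,p^*K_X$ is pseudoeffective.

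\begin{cor}[Numerical uniformization] \label{cor psef}
Let $X$ be a projective manifold of dimension $n \ge 2$ with $K_X$ ample.
If the universal cover of $X$ is a bounded symmetric domain of tube type, then $\tau(X)=1/n$.
Otherwise,
\[ \tau(X) \le \frac1n - \frac{c(n,1)}{K_X^n}. \]
\end{cor}

In particular, $X$ is covered by a tube domain if and only if its normalized cotangent bundle is pseudoeffective.
This is the canonically polarized counterpart of a conjecture of Fu and Liu~\cite{FL22} on the normalized tangent bundle of Fano manifolds.
Next, we strengthen~\cite[Cor.~1.3]{GP25a}.

\begin{cor}[Varieties of general type] \label{cor gen type}
Let $X$ be a projective manifold of general type and dimension $n \ge 2$, and let $r$ be the Cartier index of its canonical model $X_{\mathrm{can}}$.
If $\tau(X) > 1/n - c(n,r)/\vol(K_X)$, for instance if $\tau(X) \ge 1/n$, then $X_{\mathrm{can}}$ is a quotient of a tube domain by a group acting freely in codimension one.
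\end{cor}

\section{Notation and conventions}

We work over $\C$ and follow~\cite{KM98} for singularities of pairs.
We put $\ddc = \frac{i}{2\pi}\partial\bar\partial$ and normalize curvature forms so that they represent Chern classes.
On a K\"ahler manifold we write $\Box u = \tr_\omega \ddc u$.
For a tangent vector $v \ne 0$, we consider the real $(1,1)$-form
\[ Q(v) \coloneqq - \la \Theta(T) v, v \ra / |v|^2 . \]
If $\Ric\omega=-\omega$, then $\tr_\omega Q(v)=1$.

\begin{setup} \label{setup}
Throughout, $(X,\Delta)$ is a projective log canonical pair of dimension $n \ge 2$, with $\Delta$ an effective $\Q$-divisor.
We put $L = K_X+\Delta$ and assume that $rL$ is ample and Cartier.
Let $X^\circ = X_\reg \setminus \Supp\Delta$.
\end{setup}

Let $\Sigma \subset X$ be a prime divisor and $d \in [0,1]$ its coefficient in $\Delta$.
Near a general point of $\Sigma$, take coordinates with $\Sigma=\{z_1=0\}$ and declare
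\[ \ord_\Sigma(dz_1)=d, \qquad \ord_\Sigma(dz_j)=0 \quad (j>1). \]
Extend this additively to monomials in the $dz_j$ and their duals, with rational coefficients.
The order of a sum of distinct monomials is the minimum of their orders.
This assigns to each nonzero rational section $s$ of a tensor bundle an order $\ord_\Sigma(s) \in \frac1r\Z$, independent of the coordinates.
We set $\dv(s)=\sum_\Sigma \ord_\Sigma(s)\,\Sigma$.

\begin{dfn} \label{def tensor}
A \emph{tensor of type $(N,k)$} on $(X,\Delta)$ is a nonzero rational section $\sigma$ of $\Sym^N\Omega^1_X \otimes K_X^{-k}$ with $\dv(\sigma) \ge 0$.
If $N>0$, its \emph{slope} is $\mu(\sigma)=(\frac1n-\frac kN)L^n$.
\end{dfn}

\begin{dfn}
Let $E$ be a subspace of the generic fibre of $\Sym^m\Omega^1_X$, with basis $s_1,\dots,s_e$ over $\C(X)$.
Its \emph{degree} is
\[ \deg E = \dv(s_1 \wedge \dots \wedge s_e) \cdot L^{n-1} \in r^{-n}\Z . \]
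\end{dfn}

We also need some facts about bounded symmetric domains; see~\cite{Loo77}, \cite{FK94} and~\cite[Sec.~2]{CD13}.
Let $\cD=\prod\cD_j \subset \bigoplus V_j$ be such a domain in its Harish-Chandra realization, with irreducible factors of dimension $n_j$ and rank $\ell_j$.
It is convex, and the stabilizer of $0$ acts linearly.
We equip it with the invariant metric $\omega=\sum\omega_j$ satisfying $\Ric\omega=-\omega$, and write $Q_\cD$ for $Q$ at the origin.

\begin{fct} \label{bsd}
\begin{enumerate}
\item\label{bsd1} If $Q_\cD(v)=\omega/n$ for some $v$, then $\cD$ is of tube type.
\item\label{bsd2} Let $\cD_j$ be of tube type.
Its Jordan norm $\cN_j$ is an irreducible polynomial of degree $\ell_j$ on $V_j$.
If $\cN_j(v)=0$, then $Q_\cD(v)$ vanishes on some nonzero vector of $V_j$.
The number $2n_j/\ell_j$ is an integer, equal to $2$ for the disc and at least $3$ otherwise.
\item\label{bsd3} Let $\cD$ be of tube type, and view $\cN_j$ as a symmetric differential with constant coefficients.
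Then $\ddc\log|\cN_j|^2=-\frac{\ell_j}{n_j}\omega_j$, and some power of
\[ \prod\nolimits_j \cN_j^{2n_j/\ell_j} \otimes (dz_1 \wedge \dots \wedge dz_n)^{-2} \]
is invariant under $\Aut(\cD)$.
\end{enumerate}
\end{fct}

For \eqref{bsd1} and the second assertion of \eqref{bsd2}, let $t_1,\dots,t_{\ell_j} \ge 0$ be the singular values of the component of $v$ in $V_j$.
Up to a positive factor, the eigenvalues of $Q_\cD(v)$ on $V_j$ are the numbers $t_a^2+t_b^2$ with $a \le b$, together with the $t_a^2$ if $\cD_j$ is not of tube type.
In the tube case, $|\cN_j(v)|$ is proportional to $\prod t_a$.

\section{The K\"ahler--Einstein metric}

The K\"ahler--Einstein metric of $(X,\Delta)$ was constructed by Berman and Guenancia~\cite{BG14}.
We need a global estimate for it, so we repeat the construction.
The techniques are those of~\cite{BG14} and~\cite{GuP16}.

Let $\pi \colon Y \to X$ be a log resolution obtained by blowing up centres that lie over a subset of $X \setminus X^\circ$ of codimension at least two in $X$.
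Write $Y \setminus X^\circ = B = \sum B_i$ and
\[ K_Y+\textstyle\sum b_iB_i=\pi^*L, \qquad b_i \le 1 . \]
Choose an effective $\Q$-divisor $F$, whose support is the exceptional locus, such that $\pi^*L-F$ is ample.
For a $\Q$-divisor $D$ on $Y$, we write $\log|s_D|^2$ for the function given by the canonical section and a smooth metric, and $\Theta_D$ for the curvature.
We abbreviate $s_i=s_{B_i}$ and $\Theta_i=\Theta_{B_i}$, and assume $\log|s_i|^2 \le -1$.

Let $\omega_0 \in c_1(\pi^*L)$ be a smooth semipositive form, and choose the metrics so that $\omega_Y=\omega_0-\Theta_F$ is K\"ahler.
Put $\nu_i=\frac i{2\pi}\la D's_i,D's_i\ra \ge 0$ and
\[ \omega_\Delta=\omega_Y+\sum_{B_i \not\subset \Supp F} |s_i|^{-2b_i}\nu_i . \]
In coordinates adapted to $B$, this metric is comparable to the one for which the forms $z_i^{-b_i}dz_i$, with $B_i$ non-exceptional, and the remaining $dz_j$ are orthonormal.

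For a small fixed $\delta_0>0$, and for $0<\eps \le 1$ and $0<\delta \le \delta_0\eps$, the function
\[ \beta_{\eps,\delta}=\eps\log|s_F|^2+\delta\log|s_B|^2 \]
satisfies $\omega_0+\ddc\beta_{\eps,\delta} \ge \frac\eps2\omega_Y$.
We will decrease $\delta_0$ when convenient.

\begin{dfn}
A function $u$ on a dense open subset of $X^\circ$ is \emph{tame} if for each $\delta>0$ there is a constant $C$ with $u \le C-C\log|s_F|^2-\delta\log|s_B|^2$.
\end{dfn}

\begin{prp} \label{ke}
There is an $\omega_0$-plurisubharmonic function $\phi$ on $Y$, smooth on $X^\circ$, such that $\omega=\omega_0+\ddc\phi$ is a K\"ahler metric on $X^\circ$ with $\Ric\omega=-\omega$, and:
\begin{enumerate}
\item\label{ke1} For each $\delta>0$, the function $\phi-\delta\log|s_B|^2$ is bounded below.
\item\label{ke2} The functions $\log\tr_\omega\omega_\Delta$ and $\log\tr_{\omega_\Delta}\omega$ are tame.
\item\label{ke3} We have $\int_{X^\circ}\omega^n=L^n$ and $\int_{X^\circ}\gamma \wedge \omega^{n-1}=[\gamma] \cdot (\pi^*L)^{n-1}$ for each smooth closed real $(1,1)$-form $\gamma$ on $Y$.
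\end{enumerate}
\end{prp}

By \eqref{ke3} and the uniqueness theorem of~\cite{BG14}, this is the metric constructed there.

\begin{proof}
Let $dV$ be a smooth volume form with $\Ric(dV)=-\omega_0+\sum b_i\Theta_i$.
For $0<t \le 1$, put $a_i=|s_i|^2+t$.
By the Aubin--Yau theorem there are K\"ahler metrics
\[ \omega_t=\omega_0+t\omega_Y+\ddc\phi_t \quad\text{with}\quad \omega_t^n=e^{\phi_t}\textstyle\prod a_i^{-b_i}\,dV . \]
All constants in this proof are independent of $t$.
For $0<\kappa \le 1$, a direct computation gives
\begin{equation} \label{ddc a}
\ddc\log a_i=\frac t{a_i^2}\nu_i-\frac{|s_i|^2}{a_i}\Theta_i, \qquad
\ddc a_i^\kappa \ge \kappa^2a_i^{\kappa-1}\nu_i-C\kappa\,\omega_Y .
\end{equation}
In particular,
\begin{equation} \label{ric}
\Ric\omega_t \ge -\omega_t-C\omega_Y+\sum_l b_l\frac t{a_l^2}\nu_l .
\end{equation}

\emph{Step 1: Bounds for the potential.}
The integrals $\int e^{\phi_t}dV$ over a fixed ball in $X^\circ$ are bounded.
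Jensen's inequality and the compactness of sup-normalized quasi-plurisubharmonic functions give $\phi_t \le C$.

At a minimum point of $\phi_t-\beta_{\eps,\delta}-\sum a_i^\delta$, we have $\omega_t \ge \frac\eps4\omega_Y+\delta^2\sum a_i^{\delta-1}\nu_i$.
As $B$ has normal crossings, $\omega_t^n \ge c\prod a_i^{\delta-1}dV$ there.
Since $b_i \le 1$, this gives $e^{\phi_t} \ge c'\prod|s_i|^{2\delta}$ at that point.
Consequently,
\begin{equation} \label{lower}
\phi_t \ge \beta_{\eps,\delta}-C_{\eps,\delta} \quad\text{on } Y .
\end{equation}

\emph{Step 2: Second order estimate.}
In this step, norms, traces and $\Box$ refer to $\omega_t$, and $T=\tr\omega_Y$.
Let $\mathcal S$ be $\Omega^1_Y$ (first case), or $\Omega^1_Y(\log B_i)(-B_i) \subset \Omega^1_Y$ for a non-exceptional $B_i$ (second case).
Fix a Hermitian line bundle $M$ and sections $\alpha_j$ generating $\mathcal S \otimes M$, and put $\Phi=\sum|\alpha_j|^2$.
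Then $\Phi$ is uniformly comparable to $T$ in the first case, and to $\tr\nu_i+|s_i|^2T$ in the second.

Regard a real $(1,1)$-form $\gamma$ as an endomorphism of $\Omega^1_Y$ and put $\gamma[\alpha]=\Phi^{-1}\sum\la\gamma\alpha_j,\alpha_j\ra$.
If $\gamma \ge 0$, then $0 \le \gamma[\alpha] \le \tr\gamma$.
The Bochner formula gives $\Box\log\Phi \ge (\Ric\omega_t)[\alpha]-CT$.
Setting $\Lambda=\sum_{b_l<0}|b_l|\log a_l$, we obtain from \eqref{ddc a} and \eqref{ric} that
\[ \Box(\log\Phi+\Lambda) \ge -1-CT+\sum_{b_l>0}b_l\frac t{a_l^2}\nu_l[\alpha] . \]
In the second case, each $\alpha_j$ is locally a smooth multiple of $D's_i$ plus $s_i$ times a smooth form.
Hence
\[ \Phi \cdot \big( \tr\nu_i-\nu_i[\alpha] \big)=\sum\nolimits_j|D's_i \wedge \alpha_j|^2 \le C|s_i|^2\,T\tr\nu_i \le C|s_i|^2\,T\,\Phi , \]
and therefore $\frac t{a_i^2}\nu_i[\alpha] \ge \Box\log a_i-CT$.

Put $\Psi=\log\Phi+\Lambda$ in the first case.
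In the second, fix $0<b<b_i$ and put $\Psi=\log\Phi+\Lambda-b\log a_i+a_i^{1-b}$.
For $A$ large and independent of $b$ and $\delta$, we get
\[ \Box\big( \Psi+A(\beta_{1,\delta}-\phi_t) \big) \ge T+(1-b)^2a_i^{-b}\tr\nu_i-C , \]
where the middle term is absent in the first case.
The function in brackets has a maximum on $X^\circ$.
At that point $T$ and $a_i^{-b}\tr\nu_i$ are bounded, so $\Psi$ is bounded above, and so is $\beta_{1,\delta}-\phi_t$ by \eqref{lower}.
Thus $\Psi \le C_{b,\delta}-A\beta_{1,\delta}$ everywhere.
Components with $b_l<0$ are exceptional, so
\begin{equation} \label{c2}
T+a_i^{-b}\tr\nu_i \le C_{b,\delta}\,|s_F|^{-2A'}|s_B|^{-2A\delta}
\end{equation}
for some $A'$.

\emph{Step 3: The limit.}
By \eqref{lower}, \eqref{c2} and the equation, $\omega_t$ is locally uniformly equivalent to $\omega_Y$ on $X^\circ$.
By the Evans--Krylov and Schauder estimates, a sequence $\phi_t$ with $t \to 0$ converges to some $\phi$, in $L^1(Y)$ and smoothly on compact subsets of $X^\circ$.
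The limit satisfies $\omega^n=e^\phi\prod|s_i|^{-2b_i}dV$, so $\Ric\omega=-\omega$.

Assertion \eqref{ke1} follows from \eqref{lower}.
Taking $b$ close to $b_i$ and $\delta$ small in \eqref{c2} shows that $\log\tr_\omega\omega_\Delta$ is tame.
Since $\omega^n \le C|s_F|^{-C}\omega_\Delta^n$, so is $\log\tr_{\omega_\Delta}\omega$.

For \eqref{ke3} we may assume that $\gamma$ is K\"ahler.
Non-pluripolar masses do not increase when the potentials become more singular~\cite[Thm.~1.1]{DDL18}.
As $\beta_{\eps,\delta}-C \le \phi \le C$, this gives
\[ [\gamma] \cdot (\pi^*L-\eps F-\delta B)^{n-1} \le \int_{X^\circ}\gamma \wedge \omega^{n-1} \le [\gamma] \cdot (\pi^*L)^{n-1} , \]
and likewise for $\omega^n$.
Now let $\eps \to 0$.
\end{proof}

From now on, norms and parallel transport on $X^\circ$ refer to $\omega$.

\begin{cor} \label{growth}
\begin{enumerate}
\item\label{growth1} If $s \ne 0$ is a rational section of a tensor bundle and $D$ is the strict transform of $\dv(s)$, then $\log|s|^2-\log|s_D|^2$ is tame.
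\item\label{growth2} A nonzero parallel section $s$ of a tensor bundle over $X^\circ$ is rational, and $\dv(s) \ge 0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{ke}\eqref{ke2}, we may compute norms with $\omega_\Delta$, at the cost of tame errors.
Then \eqref{growth1} is the definition of the orders.
A parallel section is holomorphic and has constant norm, so its coefficients grow at most polynomially along $B$.
Hence it is rational.
Near a general point of a component $\{z_1=0\}$ of $\Delta$, its $\omega_\Delta$-norm is $O(|z_1|^{-\delta})$ for all $\delta>0$.
So its order is non-negative.
\end{proof}

\section{The Bochner principle for log canonical pairs}

The first part of the next theorem is a form of semistability, known from~\cite{Gue16, GT22}, together with its equality case.
The second part says that tensors grow more slowly than any negative power of $|s_B|$, also along the exceptional divisors.

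\begin{thm}[Bochner principle] \label{bochner}
\begin{enumerate}
\item\label{bochner1} Let $E$ be an $e$-dimensional subspace of the generic fibre of $\Sym^m\Omega^1_X$.
Then $\deg E \le \frac{em}nL^n$.
If equality holds, $E$ extends to a parallel subbundle over $X^\circ$.
\item\label{bochner2} For each tensor $\sigma$ on $(X,\Delta)$ and each $\delta>0$, the function $\log|\sigma|^2+\delta\log|s_B|^2$ is bounded above.
\end{enumerate}
\end{thm}

A tensor of type $(N,k)$ spans a line of degree at least $kL^n$.
So \eqref{bochner1} shows that slopes are non-negative.
The proof rests on the following substitute for Stokes' theorem.

\begin{lem} \label{flux}
Let $D' \ge B$ be a reduced divisor on $Y$ and $D$ a $\Q$-divisor supported on $D'$.
Let $u$ be smooth on $U=Y \setminus D'$, with $\Box u$ bounded below and $u-\log|s_D|^2$ tame.
Then
\[ \int_U \Box u \; \omega^n \le -n\,D \cdot (\pi^*L)^{n-1} . \]
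\end{lem}

\begin{proof}
Given a rational $\delta>0$, put $D_\delta=D-CF-2\delta D'$.
For $C$ large, $v=u-\log|s_{D_\delta}|^2$ tends to $-\infty$ along $D'$.
The function $\Box v=\Box u+\tr_\omega\Theta_{D_\delta}$ has an integrable lower bound, by Proposition~\ref{ke}\eqref{ke3}.

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$.
For each $j$, the function $\chi(v+j)$ has compact support in $U$.
Hence
\[ 0=\int_U\Box\chi(v+j)\,\omega^n \ge \int_U\chi'(v+j)\,\Box v\;\omega^n . \]
By Fatou's lemma, $\int_U\Box v\,\omega^n \le 0$.
Proposition~\ref{ke}\eqref{ke3} turns this into $\int_U\Box u\,\omega^n \le -nD_\delta \cdot (\pi^*L)^{n-1}$.
Since $F \cdot (\pi^*L)^{n-1}=0$, we can let $\delta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bochner}]
\eqref{bochner1}
Let $s$ be the wedge product of a basis of $E$.
Choose $D'$ so large that the basis is regular and pointwise independent on $U=Y \setminus D'$.
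The mean curvature of $\Sym^m\Omega^1$ is $m \cdot \mathrm{id}$, so
\[ \Box\log|s|^2=-em+|\mathrm{II}|^2 , \]
where $\mathrm{II}$ is the second fundamental form of $E|_U$.
Lemma~\ref{flux} and Corollary~\ref{growth}\eqref{growth1} give
\[ -emL^n+\int_U|\mathrm{II}|^2\omega^n \le -n\deg E . \]
This proves the inequality.
In the equality case, $E|_U$ is parallel.
The orthogonal projection onto it is then holomorphic and bounded, so it extends to a parallel projection on $X^\circ$.

\eqref{bochner2}
We may assume $B \ne 0$.
Put $\lambda_i=-\log|s_i|^2$ and
\[ \rho=\beta_{\eps,\delta}-\delta\sum\lambda_i^{1/2}-\phi . \]
This function is bounded above by Proposition~\ref{ke}\eqref{ke1}.
The form $\omega'=\omega+\ddc\rho$ satisfies
\[ \omega' \ge \tfrac\eps4\omega_Y+\tfrac\delta4\sum|s_i|^{-2}\lambda_i^{-3/2}\nu_i , \quad\text{so}\quad \omega'^n \ge c\prod|s_i|^{-2}\lambda_i^{-3/2}\,dV . \]
On a punctured polydisc, the Ahlfors--Schwarz lemma for volume forms bounds $\omega^n$ by the Poincar\'e volume form.
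Thus $\omega^n \le C\prod|s_i|^{-2}\lambda_i^{-2}dV$.
It follows that $\omega'^n/\omega^n \to \infty$ along $B$.
By the inequality of the means, $\Box\rho=\tr_\omega\omega'-n \to \infty$ along $B$.

The function $g=\log(1+|\sigma|^2)$ is tame, and $\Box g$ is bounded below by the Bochner formula.
So $g+\rho$ is subharmonic outside a nonempty compact set $K \subset X^\circ$.
Fix $a>\max_K(g+\rho)$ and a smooth convex $\chi$ with $\chi=0$ on $(-\infty,a]$, with $\chi''>0$ on $(a,\infty)$, and with $\chi' \le 1$.
Then $\chi(g+\rho)$ is tame and subharmonic on $X^\circ$, hence harmonic by Lemma~\ref{flux}.
This forces $g+\rho$ to be locally constant on $\{g+\rho>a\}$.
As $X^\circ$ is connected, that set is empty.
Thus $g \le a-\rho$, and the claim follows by taking $\eps$ small.
\end{proof}

\section{Reduction to bounded degree}

For a positive integer $m$, put
\[ c_m=\Big( r^n \, m \, \tbinom{m+n-1}{n-1} \Big)^{-1} . \]

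\begin{thm} \label{reduction}
There is a constant $C_1=C_1(n,r)$ with the following property.
Let $m$ be a positive multiple of $nr$, and assume that $(X,\Delta)$ carries a tensor $\sigma$ with $\mu(\sigma)<c_m$.
Then there are a nonzero parallel subbundle $E \subset \Sym^m\Omega^1_{X^\circ}$ and an integer $k_0$ with $m-nk_0 \le C_1$, such that $E \otimes K_X^{-k_0}$ is generated at the general point by tensors of type $(m,k_0)$ on $(X,\Delta)$.
\end{thm}

The proof takes up this section.
Let $(N,k)$ be the type of $\sigma$ and $t=k/N$.
We use Nadel vanishing in the following form~\cite[Sec.~9.4]{Laz04}.
Let $D$ be a $\Q$-divisor and $M$ a divisor on a projective manifold $W$.
If $M-D$ is nef and big, then $\cO(K_W+M) \otimes \cJ(D)$ has no higher cohomology.
If $M-D$ is nef and big relative to a morphism, this sheaf has no higher direct images.
For non-effective $D$, the multiplier ideal $\cJ(D)$ is a fractional ideal, and one reduces to the effective case by adding an integral divisor.

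\subsection*{Step 1: The subspace $E$}

The tensor $\sigma$ defines a divisor $Z$ on $\bP(\Omega^1_{X^\circ})$.
Let $E$ be the generic fibre of the direct image of $\cO(m) \otimes \cJ(\frac mNZ)$, and let $e=\dim E$.
By generic restriction~\cite[Thm.~9.5.35]{Laz04}, for general $x$ we have
\[ E_x=\mathrm H^0\big( \bP^{n-1},\cO(m) \otimes \cJ(\tfrac mNZ_x) \big) \subset \Sym^m\Omega^1_{X,x} . \]
Nadel vanishing on $\bP^{n-1}$ shows that the sheaf in this formula is $0$-regular.
It is therefore globally generated, and $1 \le e \le \binom{m+n-1}{n-1}$.

\subsection*{Step 2: The degree of $E$}

We claim that $\deg E \ge emtL^n$.

Take a finite Galois cover $\gamma \colon X' \to X$, with $X'$ normal, whose ramification indices over the components of $\Delta$ are divisible by $r$.
The orders pull back to integer-valued orders on $X'$.
The rational sections of $\gamma^*\Omega^1_X$ with non-negative orders form a reflexive sheaf $\Omega'$ with $c_1(\Omega')=\gamma^*L$.
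The space $E$ defines a saturated subsheaf $E'$ of the $m$-th reflexive symmetric power of $\Omega'$, of $\gamma^*L$-degree $\deg\gamma \cdot \deg E$.

The maximal destabilizing subsheaf of $\Omega'$ is Galois invariant, so it comes from a subspace over $\C(X)$.
Hence $\Omega'$ is semistable by Theorem~\ref{bochner}\eqref{bochner1}.
By Flenner's theorem~\cite{Fle84}, it remains semistable on a general complete intersection curve $\cC$ of large multiples of $\gamma^*L$.
Let $\lambda=\gamma^*L \cdot \cC$, and let $f \colon P=\bP(\Omega'|_\cC) \to \cC$ have tautological class $\xi$ and fibre class $P_0$.
The tensor $\sigma$ gives an effective divisor $Z_\cC \equiv N\xi-k\lambda P_0$ on $P$.

Choose a line bundle $M_0$ on $\cC$ of degree $\lceil mt\lambda \rceil-1$, and put $M=m\xi-f^*M_0-K_{P/\cC}$.
Then
\[ M-\tfrac mNZ_\cC \equiv (n\xi-\lambda P_0)+(mt\lambda-\deg M_0)P_0 . \]
This class is ample, because $n\xi-\lambda P_0$ is nef by semistability~\cite[Prop.~6.4.11]{Laz04}.
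So $M$ has a singular metric with semipositive curvature and multiplier ideal $\cJ(\frac mNZ_\cC)$.
By~\cite{PT18} and~\cite[Thm.~21.1]{HPS18}, the direct image
\[ f_*\big( \cO(K_{P/\cC}+M) \otimes \cJ(\tfrac mNZ_\cC) \big) \]
then has a semipositively curved singular metric, and in particular non-negative degree.
It is a subsheaf of full rank of $E'|_\cC \otimes M_0^{-1}$.
Therefore
\[ \frac{\deg E}{L^n}=\frac{\deg E'|_\cC}\lambda \ge e\Big( mt-\frac1\lambda \Big) . \]
As $\lambda$ can be arbitrarily large, the claim follows.

\subsection*{Step 3: $E$ is parallel}

By Step~2 and Theorem~\ref{bochner}\eqref{bochner1},
\[ 0 \le \tfrac{em}nL^n-\deg E \le em\,\mu(\sigma)<r^{-n} . \]
The difference lies in $r^{-n}\Z$, since $n$ divides $m$.
So it vanishes, and $E$ extends to a parallel subbundle over $X^\circ$.

\subsection*{Step 4: Generating sections}

There is a multiple $h=h(n,r)$ of $r$ such that $H=hL$ is very ample.
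Indeed, Fujino's effective base point free theorem for log canonical pairs~\cite{Fuj09} gives a free multiple $H_0$ of $2rL$, bounded in terms of $n$ and $r$.
Then $(n+2)H_0$ is very ample by Kodaira vanishing for log canonical pairs~\cite[Thm.~8.1]{Fuj11} and~\cite[Ex.~1.8.22]{Laz04}.

Put $k'=m/n-r$, a multiple of $r$.
Since $L^n \ge r^{-n}$, we have $t>1/n-1/m \ge k'/m$.
Replace $\sigma$ by a suitable power times a section of a multiple of $L$.
This does not change $E$, and it allows us to assume that $k/N=k'/m$ and that $r$ divides $k$.

Let $X^* \subset X$ be the big open set where $X$ and $\Supp\Delta$ are smooth.
The bundle $\Omega^1_{X^*}(2H)$ is globally generated.
So there are a projective manifold $W$ and a morphism $p \colon W \to X$ with $p^{-1}(X^*)=\bP(\Omega^1_{X^*})$, and a free divisor $A$ on $W$ extending $\xi+2p^*H$.
Extend the tautological class by $\xi=A-2p^*H$.
View $\sigma$ as a rational section of $N\xi-kp^*L$, and let $D$ be $m/N$ times its divisor on $W$.
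Put
\[ M=m\xi-k'p^*L+nA, \qquad \cG=p_*\big( \cO(K_W+M) \otimes \cJ(D) \big) . \]
For $j \ge 1$, the class $M+jp^*H-D \equiv nA+jp^*H$ is nef and big.
Hence $\mathrm H^i(X,\cG(jH))=0$ for $i,j \ge 1$, and $\cG((n+1)H)$ is globally generated by Castelnuovo--Mumford regularity.

Over $X^*$ we have $K_W=-n\xi+2p^*K_X$.
So the sections of $\cG((n+1)H)$ are rational sections of
\[ \Sym^m\Omega^1_X \otimes \cO\big( 2K_X-k'L+(3n+1)H \big) , \]
and they span the corresponding twist of $E$ at the general point.
They are regular on $X^\circ$, because $D$ is effective there.

Let $\Sigma=\{z_1=0\}$ be a component of $\Delta$, with coefficient $d$.
On polynomials in the $dz_j$, the function $\ord_\Sigma$ is the monomial valuation $v$ of $W$ with weights $1$ and $d$ on the coordinates $z_1$ and $dz_1/dz_n$.
It has log discrepancy $1+d \le 2$, and $v(D)=\frac mN\ord_\Sigma(\sigma) \ge 0$.
By the definition of $\cJ(D)$, our sections have order greater than $-2$ along $\Sigma$.

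Finally, a finite projection to $\bP^n$ yields a nonzero section $\eta$ of $K_X+(n+1)H$.
Its order along each component of $\Delta$ is at least $1/r$.
Multiplying our sections by $\eta^{2r}$, we obtain tensors of type $(m,k_0)$, where
\[ k_0=\frac mn-r-2-(3n+1)h-2r\big( 1+(n+1)h \big) . \]
This proves Theorem~\ref{reduction}. \qed

\section{The holonomy of the K\"ahler--Einstein metric}

In this section we show that the conclusion of Theorem~\ref{reduction}, for large $m$, forces $\omega$ to be locally symmetric of tube type.
For $x \in X^\circ$, let $G$ be the holonomy group acting on $V=T_xX$, and let $G^\circ$ be the restricted holonomy group.

\begin{lem} \label{holonomy}
There are a bounded symmetric domain $\cD$, independent of $x$, and a unitary identification $V \cong T_0\cD$ such that:
\begin{enumerate}
\item\label{hol1} $G^\circ$ is the identity component of the isotropy group of $\cD$, and $G/G^\circ$ is finite.
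\item\label{hol2} The average of the curvature tensor of $\omega$ at $x$ over $G^\circ$ is the curvature tensor of $\cD$.
\item\label{hol3} If $\cD$ is of tube type, then $\omega$ is locally isometric to $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
The metric is real analytic, so $G^\circ$ is also the holonomy group of a small ball around $x$.
We use the local de Rham decomposition and the Berger--Simons theorem~\cite[Ch.~10]{Bes87}, which do not require completeness.
The metric is locally a product of irreducible K\"ahler--Einstein factors of negative Ricci curvature, and $G^\circ$ is the product of their holonomy groups.
Each factor is locally isometric to a bounded symmetric domain $\cD_j$, or has dimension $n_j \ge 2$ and holonomy $\mathrm U(n_j)$.
In the latter case, let $\cD_j$ be the ball of dimension $n_j$.

Put $\cD=\prod\cD_j$.
A $\mathrm U(n_j)$-invariant K\"ahler curvature tensor is determined by its Ricci tensor, which gives \eqref{hol2}.
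Balls of dimension at least two are not of tube type, which gives \eqref{hol3}.

The finiteness of $G/G^\circ$ is shown as in~\cite{GP25b}.
The group $G$ normalizes $G^\circ$.
A subgroup of finite index preserves each irreducible summand $V_j$ and acts on $G^\circ$ by inner automorphisms, because the centre of $G^\circ$ acts by scalars on each $V_j$.
By Schur's lemma, the centralizer of $G^\circ$ in $\mathrm U(V)$ is the product of these groups of scalars, and it lies in $G^\circ$.
\end{proof}

The next lemma is a variant of Demailly's weak Morse inequality~\cite{Dem85}.
Its proof adapts an argument of Berman~\cite{Ber19}.

\begin{lem} \label{morse}
Let $(W,\alpha)$ be a compact connected K\"ahler manifold of dimension $l$.
Let $w$ be a smooth function on a nonempty open set $W^\circ \subset W$ whose sublevel sets $\{w \le a\}$ are compact.
Put $\theta=\alpha+\ddc w$.
Then
\[ \int_W\alpha^l \le \int_{\{\theta>0\}}\theta^l . \]
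\end{lem}

\begin{proof}
Let $\theta_+^l$ equal $\theta^l$ where $\theta>0$, and zero elsewhere.
Fix $\eps>0$ and a smooth measure $\nu_0 \ne 0$ with compact support in $W^\circ$ and $\int e^w\nu_0 \le \eps$.
By Jensen's inequality and compactness, there is a constant $a$ bounding from above every $\alpha$-plurisubharmonic $u$ with $\int e^u\nu_0 \le \int\alpha^l$.
The density
\[ \nu_1=\nu_0+\mathbf 1_{\{w \le a\}}e^{-w}\theta_+^l \]
is bounded and upper semicontinuous.
Choose a smooth positive volume form $\nu \ge \nu_1$ with $\int(\nu-\nu_1) \le \eps e^{-a}$, and solve $(\alpha+\ddc u)^l=e^u\nu$.
Then $u \le a$.

The function $u-w$ has a maximum on $W^\circ$.
If it were positive, then at the maximum point we would have $w<a$ and $\theta \ge \alpha+\ddc u>0$.
This would give $e^u\nu \le \theta^l \le e^w\nu$, a contradiction.
So $u \le w$, and $\int\alpha^l=\int e^u\nu \le \int\theta_+^l+2\eps$.
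\end{proof}

\begin{lem} \label{remez}
Given $n$ and $\kappa>0$, there is a constant $C$ with the following property.
Let $G^\circ \subset \mathrm U(n)$ be the connected isotropy group of an $n$-dimensional bounded symmetric domain, and let $S \subset G^\circ$ have normalized Haar measure at least $\kappa$.
Then $\sup_{G^\circ}|f| \le C\sup_S|f|$ for each polynomial $f$ of degree at most two in the entries of $g$ and $\bar g$.
\end{lem}

\begin{proof}
There are finitely many groups up to conjugacy, so fix one.
If the claim fails, there are $f_j$ with $\sup_{G^\circ}|f_j|=1$ and $|f_j| \le 1/j$ on a set of measure at least $\kappa$.
They lie in a finite-dimensional space.
A limit is a nonzero real analytic function on the connected manifold $G^\circ$ that vanishes on a set of positive measure, which is impossible.
\end{proof}

\begin{thm} \label{tube}
Given $n$ and $C_1$, there is an integer $m_0$ with the following property.
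Let $m \ge m_0$ and $m-nk \le C_1$.
Assume that there is a nonzero parallel subbundle $E \subset \Sym^m\Omega^1_{X^\circ}$ such that $E \otimes K_X^{-k}$ is generated at the general point by tensors $\sigma_0,\dots,\sigma_a$ of type $(m,k)$.
Then $\omega$ is locally isometric to a domain of tube type.
\end{thm}

\begin{proof}
The constants $C_2,C_3,\dots$ will depend only on $n$ and $C_1$.

\emph{Step 1: A flag bundle.}
Let $E' \subset \Sym^mT_{X^\circ}$ be the orthogonal complement of the annihilator of $E$.
It is parallel and dual to $E$.
Pick a highest weight line for $G^\circ$ in one fibre of $E'$, and let $\cF \to X^\circ$ be the set of all its parallel translates.
By Lemma~\ref{holonomy}\eqref{hol1}, each fibre $\cF_x$ is a finite disjoint union of $G^\circ$-orbits of highest weight lines.
These are flag manifolds, of dimension $d$, say.

The tangent spaces of $\cF$ are sums of vertical and horizontal complex subspaces.
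So $\cF$ is a connected complex submanifold of the bundle of lines in $E'$.
It is algebraic.
Indeed, each graded piece of the ideal of the fibres is a parallel subbundle of a tensor bundle, and the orthogonal projection onto it is rational by Corollary~\ref{growth}\eqref{growth2}.

\emph{Step 2: Curvature of the flag bundle.}
Let $e \in E'_x$ be a unit highest weight vector, for a Borel subalgebra $\mathfrak b$ of the complexified Lie algebra $\mathfrak g$ of $G^\circ$.
We claim that there is a unit vector $v \in V$ with
\begin{equation} \label{moment}
\la \zeta e,e \ra=m\la \zeta v,v \ra \quad\text{for all } \zeta \in \mathfrak g .
\end{equation}
We follow Mumford's argument in~\cite[Appendix]{Nes84}.
Let $v$ maximize the absolute value of the polynomial $P(u)=\la u^m,e \ra$ on the unit sphere.
Then $dP_v(u)=mP(v)\la u,v \ra$ for all $u$.
If $\zeta^* \in \mathfrak b$, then $e$ is an eigenvector of $\zeta^*$, so
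\[ dP_v(\zeta v)=\la v^m,\zeta^*e \ra=\la \zeta e,e \ra P(v) . \]
This gives \eqref{moment} for such $\zeta$.
Conjugating gives it for $\zeta \in \mathfrak b$, hence for all $\zeta$.

The curvature of $\omega$ takes values in $\mathfrak g$.
Let $\theta$ be the curvature form of $\cO(1) \otimes K_X^{1-k}$ on $\cF$.
It is the direct sum of the vertical Fubini--Study form $\theta_V$ and a horizontal part $\theta_H$.
By \eqref{moment}, at the point $[ge]$ with $g \in G^\circ$ we have
\begin{equation} \label{thetaH}
\theta_H=mQ(gv)-(k-1)\omega, \qquad \tr_\omega\theta_H=m-nk+n \le C_2 \coloneqq C_1+n .
\end{equation}

\emph{Step 3: The Morse inequality.}
The $\sigma_j$ are sections of $\cO(1) \otimes K_X^{-k}$ on $\cF$.
Choose a smooth projective model $W$ of $\cF$ with morphisms $p \colon W \to Y$ and $\Phi=(\sigma_0:\dots:\sigma_a) \colon W \to \bP^a$.
On a general fibre of $p$, the map $\Phi$ is a linear embedding.
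Put $\delta_\cF=\int_{\cF_x}\theta_V^d$.
The semipositive form $\alpha=\Phi^*\omega_{\mathrm{FS}}+p^*\omega_0$ satisfies
\begin{equation} \label{vol lower}
\int_W\alpha^{d+n} \ge \tbinom{d+n}n\,\delta_\cF\,L^n>0 .
\end{equation}
On a Zariski open set $W^\circ \subset \cF$ where the $\sigma_j$ have no common zero, we have $\theta=\alpha+\ddc w$ with
\[ w=p^*\phi-\log\textstyle\sum_j|\sigma_j|^2 . \]
By Proposition~\ref{ke}\eqref{ke1} and Theorem~\ref{bochner}\eqref{bochner2}, the function $w-\delta\,p^*\log|s_B|^2$ is bounded below for each $\delta>0$.

The class of $\alpha$ is big and nef.
So there is an effective $\Q$-divisor $D$ on $W$, whose support contains $W \setminus W^\circ$, such that $\alpha-\Theta_D$ is K\"ahler for a suitable metric.
For $0<\eps<1$, the form $\alpha-\eps\Theta_D$ is K\"ahler, and $w-\eps\log|s_D|^2$ tends to $+\infty$ along $D$.
Apply Lemma~\ref{morse} to this form and this function, and let $\eps \to 0$.
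With \eqref{thetaH} and the inequality of the means, we obtain
\[ \int_W\alpha^{d+n} \le \tbinom{d+n}n\int_{\{\theta_H>0\}}\theta_V^d \wedge \theta_H^n \le \tbinom{d+n}n\Big( \frac{C_2}n \Big)^n\int_{\{\theta_H>0\}}\theta_V^d \wedge \omega^n . \]
Compare this with \eqref{vol lower}, recalling that $\int\omega^n=L^n$.
We find a point $x$ and a component $G^\circ \cdot [e]$ of $\cF_x$ in which $\{\theta_H>0\}$ occupies at least the fraction $\kappa=\frac12(n/C_2)^n$ of the volume.

\emph{Step 4: Conclusion.}
Let $v$ be associated to $e$ as in Step~2.
The set of $g \in G^\circ$ for which $\theta_H>0$ at $[ge]$ has Haar measure at least $\kappa$.
On this set, $0<\theta_H \le C_2\omega$.
Lemma~\ref{remez} yields
\[ |mQ(gv)-(k-1)\omega| \le C_3 \quad\text{for all } g \in G^\circ . \]
Pull back this form by $g$ and average over $G^\circ$.
Lemma~\ref{holonomy}\eqref{hol2} gives $|mQ_\cD(v)-(k-1)\omega| \le C_3$.
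Since $0 \le m-nk \le C_1$, it follows that
\[ |Q_\cD(v)-\omega/n| \le C_4/m . \]
There are only finitely many $n$-dimensional bounded symmetric domains.
By Fact~\ref{bsd}\eqref{bsd1} and compactness of the sphere, the left-hand side is at least some $\gamma_n>0$ whenever $\cD$ is not of tube type.
For $m>C_4/\gamma_n$, the domain $\cD$ is therefore of tube type, and Lemma~\ref{holonomy}\eqref{hol3} applies.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{polydisc}}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C_1$ from Theorem~\ref{reduction} and $m_0$ from Theorem~\ref{tube}.
Fix a multiple $m \ge m_0$ of $nr$ and set $c(n,r)=c_m$.
The two theorems then give ``\eqref{A1} $\Rightarrow$ \eqref{A3}''.
The implication ``\eqref{A2} $\Rightarrow$ \eqref{A1}'' is trivial.

``\eqref{A3} $\Rightarrow$ \eqref{A2}'':
The invariant section of Fact~\ref{bsd}\eqref{bsd3} is parallel.
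It induces a parallel section of $\Sym^{nk}\Omega^1 \otimes K^{-k}$ over $X^\circ$ for some $k>0$.
By Corollary~\ref{growth}\eqref{growth2}, this is a tensor on $(X,\Delta)$.

``\eqref{A4} $\Rightarrow$ \eqref{A2}'':
The same section descends from $\cD$ to $X$.
Along a branch divisor of index $q$, its order is $1/q$ times the order upstairs, hence non-negative.

``\eqref{A3} $\Rightarrow$ \eqref{A4}'':
We show that $\omega$ is an orbifold metric, first in codimension one.
Near a general point of a component $\{z_1=0\}$ of $\Delta$ with coefficient $1-1/q$, pass to the cover $w^q=z_1$.
By Proposition~\ref{ke}\eqref{ke2}, for each $\delta>0$ we have there
\[ C_\delta^{-1}|w|^\delta\,\omega_{\mathrm{eucl}} \le \omega \le C_\delta|w|^{-\delta}\,\omega_{\mathrm{eucl}} . \]
Let $f$ be the multivalued developing map from $\{w \ne 0\}$ to $\cD$.
Radial segments have finite length, and small loops around $w=0$ have small length.
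So the monodromy fixes a point of $\cD$, which we take to be $0$, and $f$ has relatively compact image.
After diagonalizing the monodromy, $f_j=w^{\alpha_j}g_j$ with $0 \le \alpha_j<1$.
The $g_j$ are holomorphic across $w=0$, because $f$ is bounded.

For all $\delta>0$, we know that $|df_j|=O(|w|^{-\delta})$ and that the Jacobian of $f$ is at least a constant times $|w|^\delta$.
If $\alpha_j>0$, the first bound forces $w$ to divide $g_j$.
Then $|df_j|=O(|w|^{\alpha_j})$, contradicting the second bound.
So $f$ is single-valued and holomorphic, and its Jacobian has no zero.

Now let $x \in X$ be arbitrary, with a small contractible neighbourhood $U$.
The index one cover of $K_X+\Delta$ over $U$ is branched exactly along $\Delta$, with the prescribed indices, and it is klt by~\cite[Prop.~5.20]{KM98}.
By Braun's theorem~\cite{Bra21}, the smooth locus of a small neighbourhood of a klt singularity has finite fundamental group.
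We thus obtain a finite cover $U' \to U$, with $U'$ normal and $U'_\reg$ simply connected, which has the same branching.
It is the universal orbifold cover in codimension one, hence Galois.

By the previous paragraphs, $\omega$ is smooth and locally isometric to $\cD$ on a big open subset of $U'_\reg$.
This subset is simply connected, so the developing map is single-valued on it.
By normality, it extends to a holomorphic map $f \colon U' \to \C^n$, and the vector fields $\partial/\partial f_j$ extend to derivations of $\cO_{U'}$.
These derivations are independent at each point, since they are dual to the $df_j$.
They are also tangent to the singular locus, which must therefore be empty.
So $f$ is a local biholomorphism.
Its image is open and lies in the closure of the convex set $\cD$, hence in $\cD$.

Thus $(X,\Delta)$ is a compact orbifold modelled on $\cD$ and the transitive isometry group $\Aut(\cD)$.
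Such an orbifold is the quotient of $\cD$ by a discrete subgroup~\cite[Prop.~13.3.2]{Thu80}.
\end{proof}

To recognize the polydisc, we show that the Jordan norms divide every tensor to a high power.
The argument is a maximum principle of the kind used in~\cite{Mok89}.

\begin{prp} \label{divisible}
In Setup~\ref{setup}, assume that $\omega$ is locally isometric to a domain $\cD=\prod\cD_j$ of tube type.
Let $\sigma$ be a tensor of type $(N,k)$ with $k>0$.
Then for all $x \in X^\circ$ and all $j$, the polynomial $\sigma_x$ is divisible by $\cN_j^a$ for some $a \ge kn_j/\ell_j$.
\end{prp}

\begin{proof}
The monodromy permutes the factors of $\cD$.
Fix an orbit $J$, and let $a$ be the largest integer such that $\cN_j^a$ divides $\sigma_x$ for all $x$ and all $j \in J$.
Put
\[ g(x)=\max\Big\{ |\cN_j|_x^a \cdot \big| (\sigma_x/\cN_j^a)(v) \big| \;:\; j \in J,\ v \in T_xX,\ |v|=1,\ \cN_j(v)=0 \Big\} . \]
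This is a well-defined continuous function with $g \le C|\sigma|$.
It is not identically zero, because the $\cN_j$ are irreducible.

The function $\rho=\beta_{1,\delta_0}-\phi$ satisfies $\ddc\rho \ge -\omega$ and $\rho \le \frac{\delta_0}2\log|s_B|^2+C$.
By Theorem~\ref{bochner}\eqref{bochner2}, for each $\eps>0$ the function $\log g^2+\eps\rho$ has a maximum at some $x \in X^\circ$.
Let $j$ and $v$ realize $g(x)$.

Use Harish-Chandra coordinates centred at $x$, and extend $v$ to a constant vector field.
Then $\cN_j(v)=0$ near $x$, and $\ddc\log|v|^2=Q_\cD(v)$ at $x$.
Near $x$, the function $\log g^2$ is bounded below by
\[ \log|u|^2+k\log|\partial_1 \wedge \dots \wedge \partial_n|^2+a\log|\cN_j|^2-(N-a\ell_j)\log|v|^2 , \]
with equality at $x$, where $u$ is holomorphic and $u(x) \ne 0$.
Taking $\ddc$ at the maximum point and using Fact~\ref{bsd}\eqref{bsd3}, we get
\[ (k-\eps)\,\omega \le a\,\frac{\ell_j}{n_j}\,\omega_j+(N-a\ell_j)\,Q_\cD(v) . \]
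Evaluate this on a nonzero vector of $V_j$ on which $Q_\cD(v)$ vanishes (Fact~\ref{bsd}\eqref{bsd2}).
This gives $a \ge (k-\eps)n_j/\ell_j$, and we let $\eps \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polydisc}]
The section $(dz_1 \cdots dz_n)^2/(dz_1 \wedge \dots \wedge dz_n)^2$ is invariant under all automorphisms of the polydisc.
It descends to a tensor of type $(2n,2)$, with slope zero and multiplicities $2<3$.

Conversely, let $\sigma$ be given.
By the proof of Theorem~\ref{main}, $(X,\Delta)$ is a quotient of a tube domain $\cD$ to which $\omega$ is locally isometric.
The bound on the multiplicities implies $k>0$, and Proposition~\ref{divisible} gives $n_j/\ell_j<3/2$ for all $j$.
By Fact~\ref{bsd}\eqref{bsd2}, all factors of $\cD$ are discs.
\end{proof}

\section{Proof of corollaries and examples} \label{sec examples}

\begin{proof}[Proof of Corollaries~\ref{cor psef} and~\ref{cor gen type}]
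If $K_X$ is big, then $\xi+a\,p^*K_X$ is big for large $a$.
Taking convex combinations, we see that $\xi-t\,p^*K_X$ is big for all $t<\tau(X)$.
So $\tau(X)$ is the supremum of $k/N$ over all tensors on $X$.
Corollary~\ref{cor psef} now follows from Theorem~\ref{main} and the non-negativity of slopes.
Note that $\Gamma$ acts freely if $X$ is smooth, by purity of the branch locus.

For Corollary~\ref{cor gen type}, the canonical model exists by~\cite{BCHM10}.
It is klt and $K_{X_{\mathrm{can}}}^n=\vol(K_X)$.
The map $X \dashrightarrow X_{\mathrm{can}}$ extracts no divisor, so a tensor on $X$ induces a tensor of the same type on $X_{\mathrm{can}}$.
Apply Theorem~\ref{main} to it.
\end{proof}

\begin{exm}[The gap has the correct order] \label{ex order}
Let $g \ge 4$.
Let $C \to C_0$ be a cyclic triple cover of a curve of genus $g$, totally branched over three points, with the same local monodromy at each.
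Let $C'$ be the curve $y^3=f(w)$, where $f$ is a squarefree polynomial of degree nine.
Then $\deg K_C=6g$ and $\deg K_{C'}=12$.
The group $\Z/3$ acts on $C \times C'$ with $27$ fixed points, and we can arrange that it acts by scalars at all of them.

Let $b \colon \widetilde S \to C \times C'$ be the blow-up of these points, with exceptional divisor $R$.
The quotient $S=\widetilde S/(\Z/3)$ is smooth, and $K_S$ pulls back to $b^*K_{C \times C'}-R$.
Hence $K_S^2=(144g-27)/3=48g-9$.

Let $C_1,\dots,C_9$ be the strict transforms of the copies of $C$ through the fixed points.
Numerically, $b^*K_{C \times C'}-R$ is the sum of $\sum C_j$ and the pullback of an ample class.
It has degree $6g-3$ on each $C_j$ and degree $1$ on each component of $R$.
So $K_S$ is ample by the Nakai criterion.

If $x$ and $y$ are local coordinates on the two factors, then $\psi=dx\,dy/(dx \wedge dy)$ is globally defined and invariant.
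Near the image of a component of $R$, the surface $S$ has coordinates $u=x^3$ and $v=y/x$.
In these coordinates, $\psi$ has a simple pole along $\{u=0\}$.

Since $3(g-2)<3g-3$, there is a nonzero quadratic differential on $C_0$ vanishing to order at least $g-2$ at the three branch points.
Its product with $(dw)^2/f(w)$ is a bicanonical form $\eta$ on $S$ that vanishes to order at least $g-1$ along the image of $R$.
Thus $\psi^{g-1}\eta$ is a tensor of type $(2k+4,k)$ with $k=g-3$.
Its slope is $(48g-9)/(g-1)$.

For $n \ge 2$, let $X$ be the product of $S$ with $n-2$ curves of genus two.
Multiplying by $(dz)^k/(dz)^k$ on each of these curves gives a tensor of type $(nk+4,k)$, with slope
\[ \frac4{n(nk+4)} \cdot n!\,2^{n-3}(48g-9) . \]
This is bounded as $g \to \infty$, while $K_X^n \to \infty$.
As $X$ contains rational curves, it is not covered by a bounded domain.
By Corollary~\ref{cor psef}, the number $1/n-\tau(X)$ lies between two positive multiples of $1/K_X^n$, with factors depending only on $n$.
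\end{exm}

\begin{exm}[The constant depends on $r$]
Let $r \ge 2$, and let $X$ be the blow-up of $\bP^1 \times \bP^1$ at $(0,0)$, with exceptional curve $R$.
Let $\Delta$ be the sum of $(1-1/r)R$ and the strict transforms of the six lines $x,y \in \{0,1,\infty\}$.
Then $(X,\Delta)$ is log canonical, and $L=\cO(1,1)-R/r$ is ample with $L^2<2$.
Put
\[ \psi=\frac{dx\,dy}{dx \wedge dy}, \qquad \eta=\frac{dx \wedge dy}{(x-1)(y-1)} . \]
Then $\dv(\psi)=-R/r$ and $\dv(\eta) \ge (2-1/r)R$.
So $\psi^r\eta$ is a tensor of type $(2r,r-1)$ and slope less than $1/r$.

Suppose that $(X,\Delta)$ had a tensor of slope zero.
Then $\cD$ would be the bidisc, and Proposition~\ref{divisible}, applied to $\psi^r\eta$, would identify the Jordan norms with $dx$ and $dy$ up to factors.
By the same proposition, the slope zero tensor would be $f\psi^k$ for a rational function $f$ and some $k>0$.
But then $f$ would vanish along $R$ and have no poles, which is absurd.
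Hence any admissible constant satisfies $c(2,r)<1/r$.
\end{exm}

\begin{exm}[The multiplicity bound is optimal]
The Siegel space of degree two has dimension three and rank two.
On its compact quotients, Fact~\ref{bsd}\eqref{bsd3} gives a slope zero tensor of some type $(3k,k)$ whose hypersurface is a conic of multiplicity exactly $3k/2$.
\end{exm}

\end{document}
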